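\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\sfs}{\mathsf s}
\newcommand{\scA}{\mathscr A}
\newcommand{\scB}{\mathscr B}
\newcommand{\scP}{\mathscr P}
\newcommand{\scS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\IF}{\mathrm{IF}}
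\newcommand{\tIF}{\widetilde{\mathrm{IF}}}

\begin{document}
\title{Integral Pfaffian formulas for algebraic cobordism\\ in types B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the algebraic cobordism classes of resolutions of all Schubert varieties in symplectic, odd orthogonal and even orthogonal Grassmann and complete flag bundles through sums of Pfaffians, without inverting $2$. We also determine when a single Pfaffian suffices.
\end{abstract}

\section{Introduction}

Let $E\to X$ be a vector bundle of rank $N$ with a nondegenerate form which is symplectic (type C, $N=2n$) or symmetric (type B if $N=2n+1$, type D if $N=2n$). Fix a flag $0=F_0\subset\dots\subset F_N=E$ with $\rk F_p=p$ and $F_p^\perp=F_{N-p}$. An isotropic \emph{degeneracy locus} is obtained by prescribing the position of an isotropic subbundle, or of a flag of them, relative to $F_\bullet$. The universal examples are the Schubert varieties of the bundle $\IG_d(E)$ of isotropic $d$-planes and of the isotropic flag bundles.

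For maximal isotropic subspaces the Chow classes of these loci are Pfaffians, by Pragacz \cite{Pr} and Kazarian \cite{Ka}. The other Grassmannians were treated by Buch--Kresch--Tamvakis \cite{BKT1,BKT2}, and their bundle versions by Ikeda--Matsumura \cite{IM}, Tamvakis \cite{Ta} and Anderson--Fulton \cite{AF}. Formulas in $K$-theory are due to Hudson--Ikeda--Matsumura--Naruse \cite{HIMN} and Anderson \cite{An}.

In the algebraic cobordism $\Omega^*$ of Levine--Morel \cite{LM} a Schubert variety need not have a fundamental class, so one uses the class of a resolution. As in \cite{HM}, a \emph{resolution} will mean a projective birational morphism from a local complete intersection (l.c.i.) variety with rational singularities. It need not be smooth. Hudson and Matsumura \cite{HM} computed the classes of Kazarian's resolutions in $\Omega^*(\IG_d(E))$ in type C, and in $\Omega^*(\IG_d(E))\otimes\ZZ[1/2]$ in type B. They left type D as a problem. Their type B formula divides by a power series with constant term $2$, so it gives no information in theories such as Morava $K$-theory at the prime $2$. In this paper we treat all three types with integral coefficients, and we pass from Grassmann bundles to all Schubert varieties of the complete flag bundles.

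We first state the result for Grassmann bundles and forms with values in $\mathcal O_X$. Write $\oplus$ and $\ominus$ for the sum and difference given by the formal group law. The Schubert varieties $X_\bp\subset\IG_d(E)$ are indexed by the sequences $1\le p_1<\dots<p_d\le N$ with $p_i+p_j\ne N+1$ for all $i,j$. In type D certain indices $j$ are \emph{critical} (Definition \ref{def:crit}), and Kazarian's construction can then be reducible. We construct a resolution $Y_\bp\to X_\bp$ which adds one projective bundle, with hyperplane class $z_j$, for each critical index. In types B and C there are no critical indices and the construction is that of \cite{HM}. Let $\rho$ be the number of indices $j$ which are critical or satisfy $p_j\le n$.

\medskip
\noindent{\bf Main Theorem }(Theorem \ref{thm:main}). {\it
In each of the types B, C, D and for every oriented cohomology theory $A^*$, one has in $A^*(\IG_d(E))$
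\[
[Y_\bp\to\IG_d(E)]=\int_z\ \sum_{\sfs\in\ZZ^d}c_\sfs\,
\Pf\big(\scP^{ij}_{s_i,s_j}\,\big|\,\scP^j_{s_j}\big)_{\rho}\ \prod_{j>\rho}\scP^j_{s_j}.
\]
The coefficients $c_\sfs\in A^*(\operatorname{Spec}\bfk)$ vanish unless $s_1,\dots,s_\rho\ge0$, and are given by
\[
\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{(i,j)\in C}(t_i\oplus t_j)}
=\Pf\Big(\frac{t_j-t_i}{t_i\oplus t_j}\,\Big|\,1\Big)_\rho\cdot\sum_\sfs c_\sfs\, t_1^{s_1}\cdots t_d^{s_d},
\]
where $C$ consists of the pairs $i<j$ with $j\le\rho$ or $p_i+p_j\le N$. The operator $\int_z$ is the iterated residue \eqref{eq:intz}. It is the identity if no index is critical.}
\medskip

Here $\Pf(m_{ij}\mid m_j)_\rho$ is the Pfaffian of $(m_{ij})_{1\le i<j\le\rho}$, bordered by the row $m_{0j}=m_j$ when $\rho$ is odd. The entries (Definition \ref{def:entries}) are explicit expressions, without denominators, in the $z_j$, in Chern classes and in \emph{special classes}, which come from the loci defined by a single condition. Special classes cannot be avoided integrally, as the Chow ring of a quadric already shows.

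Theorem \ref{thm:main} is more general than the statement above. It allows forms with values in a line bundle, it includes the vexillary loci, and it computes the pushforward of every power series in the tautological classes of the resolution. This last feature gives the formula for arbitrary Schubert varieties of flag bundles (Theorem \ref{thm:flag}). Both formulas of \cite{HM} are recovered in Remark \ref{rem:HM}.

In general the sum cannot be replaced by one Pfaffian. For coefficient rings which are domains of characteristic $0$, Theorem \ref{thm:single} shows that this is possible for all vexillary loci exactly when the exponential of the formal group law is $e^{cx}$ times a Jacobi sine. In particular, Pragacz's formula holds unchanged for Ochanine's elliptic formal group law \cite{Oc}.

Several ingredients come from earlier work. The tower of projective bundles is Kazarian's, as developed in \cite{AF,HIMN,HM}, and Darondeau \cite{Da} studied its geometry and the resulting Gysin formulas. Sums of Pfaffians describe the symplectic Chow classes in \cite{IM}. Nakagawa--Naruse obtained Gysin formulas for isotropic flag bundles in complex cobordism \cite{NN2}, and symmetrisations like \eqref{eq:loc} define their universal $P$- and $Q$-functions \cite{NN1}. Integral generators of $\Omega^*$ of a maximal orthogonal Grassmannian, close to our special classes, were constructed by Petrov--Wohlschlager--Zolotarev \cite{PWZ}. The two new devices behind the Main Theorem are the treatment of critical indices and the correction term in \eqref{eq:tworow}, which replaces division by $2$.

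Section 2 fixes the formalism, and Section 3 constructs the resolutions. Their classes are computed in Section 4. Section 5 deals with single Pfaffians.

\paragraph*{Notations and conventions:} The base field $\bfk$ has characteristic $0$, all schemes are quasi-projective, and $X$ is smooth. We work with $A^*=\Omega^*\otimes_\LL R$, where $\LL$ is the Lazard ring and $R$ is a graded $\LL$-algebra which is a domain of characteristic $0$. By the universality of $\Omega^*$, the case $R=\LL$ gives the formulas of Section 4 in every oriented cohomology theory. The form on $E$ takes values in a line bundle $L$, and $\ell=c_1(L)$. We put $\eps=0$ in type C and $\eps=1$ in types B and D. Projective bundles parametrise lines. In type D, $\IG_n(E)$ includes both families.

\section{Preliminaries}

\subsection{Borel--Moore homology}
The theory $A^*$ extends to an oriented Borel--Moore homology theory $A_*$. An l.c.i.\ scheme $Y$ has a fundamental class $1_Y$, whose pushforward along a projective morphism $Y\to M$ is written $[Y\to M]$. We use three facts from \cite[Chapter 6]{LM}.
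\begin{itemize}
\item[(F1)] If $Z$ is the zero scheme of a regular section of a rank $e$ bundle $W$ on an l.c.i.\ scheme $Y$, then $[Z\to Y]=c_e(W)\cap1_Y$.
\item[(F2)] Projective pushforwards and l.c.i.\ pullbacks commute in Tor-independent cartesian squares.
\item[(F3)] For an effective Cartier divisor $i:Q\to M$, the map $i^*i_*$ is the action of $c_1(\mathcal O(Q))$.
\end{itemize}

\subsection{Segre classes as residues}
Define invertible power series $P$ and $\phi$ by
\[
u\ominus v=(u-v)P(u,v),\qquad u\oplus v=u+v\,\phi(u,v).
\]
The derivative of the logarithm of the formal group law is $\omega(t)=P(t,t)=\sum_{i\ge0}[\PP^i]t^i$. For a Laurent series $h$, let $\oint_t h$ be the coefficient of $t^{-1}$ in $h(t)\omega(t)$.

For a bundle $W$ with Chern roots $w_a$, put $e(W;t)=\prod_a(t\oplus w_a)$. This is invertible as a Laurent series, because Chern classes are nilpotent. Let $\pi$ be the projection of $\PP(W)$ and $\tau=c_1(\mathcal O(1))$. Quillen's formula \cite{Qu} states that, for every power series $h$,
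\begin{equation}\label{eq:quillen}
\pi_*h(\tau)=\oint_t\frac{h(t)}{e(W;t)}.
\end{equation}
It also holds for Chern class operators on an l.c.i.\ base \cite[\S2.2]{HM}. The classes $\oint_t t^m e(W';t)/e(W;t)$ are the relative Segre classes of $W^\vee-W'^\vee$ used in \cite{HM}.

Let $S$ be a power series ring over $R$ with augmentation ideal $I$. We extend $\oint$ to $\varprojlim_m (S/I^m)((t))$. For distinct $x_1,\dots,x_k\in I$ and $h\in S[[t]]$, Lagrange interpolation and the equality $\omega(x)=P(x,x)$ give, in the fraction field of $S$,
\begin{equation}\label{eq:partial}
\oint_t\frac{h(t)}{\prod_a(t\ominus x_a)}=\sum_a\frac{h(x_a)}{\prod_{b\ne a}(x_a\ominus x_b)}.
\end{equation}

\subsection{Pfaffians}
Put
\[
\sigma(s,t)=s\oplus t\oplus\ell,\qquad q(t)=\sigma(t,t),\qquad s^*=0\ominus(s\oplus\ell).
\]
Then $\sigma(s,t)=t\ominus s^*$ and $q(s^*)=s^*\ominus s$. We always expand $1/\sigma(s,t)$ as a power series in $s$ whose coefficients are Laurent series in $t$. Set
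\[
K_\rho=\prod_{1\le i<j\le\rho}\frac{t_j\ominus t_i}{\sigma(t_i,t_j)},\qquad
\Pi_\rho=\Pf\Big(\frac{t_j-t_i}{\sigma(t_i,t_j)}\,\Big|\,1\Big)_\rho .
\]
Schur's Pfaffian identity says that $K_\rho=\Pi_\rho$ for the additive law and $\ell=0$.

\begin{lem}\label{lem:unit}
One has $K_\rho=\Phi_\rho\Pi_\rho$, where $\Phi_\rho\in\LL[[t_1,\dots,t_\rho,\ell]]$ has constant term $1$.
\end{lem}
\begin{proof}
The power series $\Pi_\rho\prod_{i<j}\sigma(t_i,t_j)$ is alternating. Hence it equals $\Theta\prod_{i<j}(t_j-t_i)$ for a power series $\Theta$ which is homogeneous of degree $0$. The constant term of $\Theta$ lies in $\LL^0=\ZZ$, so it is $1$ by Schur's identity. Take $\Phi_\rho=\Theta^{-1}\prod_{i<j}P(t_j,t_i)$.
\end{proof}

\section{Isotropic degeneracy loci}

\subsection{Index sets and critical indices}
A \emph{datum} $(\bd,\bp)$ of length $r$ consists of integers $d_1\le\dots\le d_r\le n$ with $d_j\ge j$, and of a sequence $\bp$ of one of the following two kinds:
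\begin{itemize}
\item an \emph{index set}: $1\le p_1<\dots<p_r\le N$ and $p_i+p_j\ne N+1$ for all $i\le j$;
\item a \emph{vexillary sequence}: $p_1\le\dots\le p_r\le n$ and $p_j\ge j$ for all $j$.
\end{itemize}
Let $\IF\to X$ be the bundle of isotropic flags $U_1\subset\dots\subset U_r$ with $\rk U_j=d_j$. If all $d_j$ equal $d$, then $\IF=\IG_d(E)$ and we write $U=U_j$. For an index set of length $d$, the Schubert variety $X_\bp\subset \IG_d(E)$ is the closure of the cell
\[
X_\bp^\circ=\big\{U\ \big|\ \dim(U\cap F_a)=\#\{j\mid p_j\le a\}\text{ for all }a\big\}.
\]

\begin{defn}\label{def:crit}
Put $\rho_0=\#\{j\mid p_j\le n\}$ and $\gamma_j=\#\{i<j\mid p_i+p_j\le N\}$. An index $j$ is \emph{critical} if the type is D, $p_j>n$ and $j-\gamma_j=p_j-n$.
\end{defn}

In type D and for $p_j>n$, the interval $(N-p_j,p_j]$ is a union of $p_j-n$ pairs $\{a,N+1-a\}$, and it contains $j-\gamma_j$ entries of $\bp$. Thus $j$ is critical exactly when each of these pairs meets $\bp$. It follows that the critical indices form an interval $\rho_0<j\le\rho$. If there are none we put $\rho=\rho_0$. Note that $\gamma_j\le\rho_0$ for all $j$.

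\begin{exm}
In type D let $\bp=(n,n+2)$, so that $2$ is critical and $X_\bp$ has relative dimension $2n-3$. Kazarian's scheme consists of the isotropic flags $D_1\subset D_2$ with $D_1\subset F_n$ and $D_2\subset F_{n+2}$. The flags contained in $F_n$ form a second component, also of relative dimension $2n-3$.
\end{exm}

\subsection{Resolution of singularities}
Put $\Lambda_{\rho_0}=F_n$. For each critical $j$ in turn, choose a hyperplane $H_j\subset\Lambda_{j-1}$ containing $F_{N-p_j}$. The plane $H_j^\perp/H_j$ has two isotropic lines. One is $\Lambda_{j-1}/H_j$, and we call the other $\Lambda_j/H_j$. Then $F_{N-p_j}\subset\Lambda_j\subset F_{p_j}$. These choices are parametrised by a tower of projective bundles $\widetilde X\to X$, on which we put
\[
z_j=c_1(\Lambda_{j-1}/H_j),\qquad z_j'=c_1(\Lambda_j/H_j)=\ell\ominus z_j .
\]
Let $G_j=\Lambda_j$ if $j$ is critical and $G_j=F_{p_j}$ otherwise. Let $\tIF=\IF\times_X\widetilde X$.

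Denote by $I_j\to\widetilde X$ the bundle of isotropic flags $D_1\subset\dots\subset D_j$ with $\rk D_i=i$, and put $\tau_i=c_1((D_i/D_{i-1})^\vee)$. The flags with $D_i\subset U_i$ form a tower of projective bundles
\[
\Fl_j=\PP(U_j/D_{j-1})\to\dots\to\Fl_1=\PP(U_1)\to\Fl_0=\tIF .
\]
The map $\Fl_j\to I_j$ is smooth: choosing $U_r,U_{r-1},\dots,U_1$ in this order exhibits it as a tower of isotropic and ordinary Grassmann bundles.

\begin{defn}
Let $Z_j\subset I_j$ be defined by the following conditions for all $i\le j$:
\[
D_i\subset G_i,\qquad\text{and}\qquad D_{i-1}\subset H_i\ \text{ if $i$ is critical}.
\]
Let $Y_j\subset\Fl_j$ be its preimage, with projection $\psi_j:Y_j\to\tIF$. Put $Z=Z_r$ and $Y=Y_r$, and let $\psi:Y\to\IF$ be the projection. For a power series $f(t_1,\dots,t_r)$ over $A^*(\IF)$ define
\[
\kappa(f)=\psi_*\big(f(\tau_1,\dots,\tau_r)\cap1_Y\big)\in A^*(\IF).
\]
\end{defn}

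The class $1_Y$ exists by Proposition \ref{prop:lci}. For vexillary sequences, $Y$ is the variety used in \cite{Ka,AF}. The varieties $Y^B_\lambda$ and $Y^C_\lambda$ of \cite{HM} are the case $d_j=n-k$, $p_j=\rk F^{\chi_j}$, in the notation of that paper.

One obtains $Z_j$ from $Z_{j-1}$ in three steps.
\begin{itemize}
\item[(i)] If $j$ is critical, let $Z'_{j-1}\subset Z_{j-1}$ be the zero scheme of $D_{j-1}/D_{\gamma_j}\to\Lambda_{j-1}/H_j$. Otherwise let $Z'_{j-1}=Z_{j-1}$.
\item[(ii)] Let $Q_j\to Z'_{j-1}$ be the bundle of isotropic lines in $D_{j-1}^\perp/D_{j-1}$. It is smooth of relative dimension $N-2j+1-\eps$.
\item[(iii)] If $j\le\rho$, then $Z_j=\PP(G_j/D_{j-1})\subset Q_j$. If $j>\rho$, then $Z_j\subset Q_j$ is the zero scheme of $D_j/D_{j-1}\to D_{\gamma_j}^\perp/F_{p_j}$.
\end{itemize}
All these schemes are Zariski locally trivial over $X$. In the next two proofs we therefore take $X=\operatorname{Spec}\bfk$, with $\bfk$ algebraically closed. We also assume that $\bp$ is an index set, since for a vexillary sequence $Z$ is a tower of projective bundles.

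\begin{prop}\label{prop:lci}
The fibres of $Z_j\to X$ are integral l.c.i.\ schemes, and the sections in {\rm(i)} and {\rm(iii)} are regular.
\end{prop}
\begin{proof}
For $0\le c\le n$ put $E_c=F_{N-c}/F_c$, and consider the indices $j$ with $c<p_j\le N-c$. Let $V_c$ parametrise the $H_j$, for the critical ones among them, together with vectors $v_j\in G_j/F_c$, subject to
\[
v_i\in H_j/F_c\quad(j\text{ critical},\ \gamma_j<i<j),\qquad
\langle v_i,v_j\rangle=0\quad(j>\rho,\ \gamma_j<i<j+\eps).
\]
When imposed in increasing order of $j$, each condition is locally one equation. The conditions imply that the $v_j$ span an isotropic subspace $\Sigma\subset E_c$. The \emph{corank} of a point is the dimension of the space of linear relations among the $v_j$. We prove the following by descending induction on $c$.

\smallskip
\emph{$V_c$ is an integral l.c.i.\ scheme of the expected dimension, and its locus of corank $m$ has codimension at least $\binom{m+1}2$.}
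\smallskip

The scheme $V_n$ is a point. Suppose that $V_{c+1}$ involves $s$ vectors. Lifting them to $F_{N-c-1}/F_c$ adds one coordinate to each, and these coordinates occur in no equation. So the lifts are parametrised by $T=V_{c+1}\times\mathbb A^s$. Over a point of corank $m$, the lifts have corank $m$ on a linear subspace of codimension $m$, and corank $m-1$ elsewhere. Hence
\begin{equation}\label{eq:codim}
\text{the locus of corank $m$ in $T$ has codimension at least }\tbinom{m+1}2+m.
\end{equation}
At most one of $c+1$ and $N-c$ occurs in $\bp$. If neither does, then $V_c=T$. If $c+1$ does, then $V_c=T\times\mathbb A^1$, and the new vector is a lift of $0\in E_{c+1}$. Over a point of $V_{c+1}$ of corank $m$, the corank is $m+1$ on a subspace of codimension $m+1$, and $m$ elsewhere. The claim follows in these two cases.

Suppose that $N-c=p_j$, and consider the fibre of $V_c\to T$ over a point of corank $m$, whose vectors span $\Sigma$. If $j$ is not critical, then $\dim E_c\ge2s+2+\eps$, and the fibre consists of the isotropic vectors of $\Sigma^\perp$. It is a linear space in type C, and a quadric cone of rank at least $3$ otherwise. Its dimension is $\delta+m$, where $\delta=\dim E_c-s-\eps$. If $j$ is critical, then $\dim\Lambda_{j-1}/F_c=s+1$. The hyperplanes $H_j/F_c$ containing $\Sigma$ form a $\PP^m$, and the fibre is the total space of $\Lambda_j/F_c$ over it. Its dimension is $\delta+m$, where $\delta=s+1$.

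In both cases the fibre is integral, and $\delta$ is the expected relative dimension. Every component of $V_c$ has dimension at least $\dim T+\delta$. By \eqref{eq:codim}, the part lying over corank $m$ has dimension at most $\dim T+\delta-\binom{m+1}2$. So $V_c$ is l.c.i.\ of the expected dimension, and the part over corank $0$ is dense. That part is flat with integral fibres over an integral base. Since $V_c$ is Cohen--Macaulay, it is integral. Finally, the corank rises from $m$ to $m+1$ only when $v_j\in\Sigma$, which has codimension at least $m+1$ in the fibre. This proves the claim.

The locus of corank $0$ in $V_0$ is a principal bundle over $Z$ for the group of invertible triangular matrices. Apply this to each truncation $(p_1,\dots,p_j)$. The later hyperplanes only add projective bundles, so $Z_j$ is integral and l.c.i., and
\[
\dim Z_j-\dim Z_{j-1}=\begin{cases}
p_j-j&(j\le\rho_0),\\
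n-j-(j-1-\gamma_j)&(\rho_0<j\le\rho),\\
p_j-j-(j-1-\gamma_j+\eps)&(j>\rho).
\end{cases}
\]
These are the dimensions expected from (i)--(iii). Hence the sections are regular.
\end{proof}

\begin{prop}\label{prop:res}
The scheme $Y$ has rational singularities. If $\bp$ is an index set and $r=d_1=\dots=d_r$, then $Y_\bp:=Y$ is a resolution of $X_\bp$.
\end{prop}
\begin{proof}
Since $Y\to Z$ is smooth, it suffices to prove the first claim for $Z$. We use induction on the number of critical indices. If there are none, then $Z$ is an integral Borel-stable closed subscheme of a flag variety. It is thus a Schubert variety, and these have rational singularities \cite[\S3.4]{BK}.

Otherwise let $j=\rho_0+1$ and $c=N-p_j$. The entries of $\bp$ in $(c,p_j]$ are $c+2,\dots,n,p_j$. Replacing them with $c+1,\dots,n$ gives an index set $\bp'$ whose critical indices are those of $\bp$ other than $j$. Let $X'$ be the smooth variety of flags $F'_1\subset\dots\subset F'_{n-1}$ with $F'_a\subset F_{a+1}$ for all $a$ and $F'_a=F_a$ for $a\le c$. Let $F'_n\ne F_n$ be the other maximal isotropic subspace containing $F'_{n-1}$. By induction, the variety $Z^\dagger\to X'$ attached to $\bp'$ and $F'_\bullet$ has rational singularities.

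Let $T$ be the scheme of flags $D_1\subset\dots\subset D_{j-1}\subset H_j$ in $F_n$ with $D_i\subset F_{p_i}$ and $F_c\subset H_j$. It is integral and l.c.i., because $Z_j$ is a tower of projective bundles over it. In particular it is a Schubert variety of type A. Let $T'\to X'$ be the smooth tower of flags $D_1\subset\dots\subset D_{j-1}$ with $D_i\subset F'_{p'_i}$. Setting $H_j=F'_{n-1}$ defines $\pi:T'\to T$. Where $H_j\not\supset F_{c+1}$, an inverse is given by $F'_a=H_j\cap F_{a+1}$ for $a\ge c$. So $\pi$ is birational and $R\pi_*\mathcal O_{T'}=\mathcal O_T$.

Now $Z^\dagger=Z\times_TT'$. By Proposition \ref{prop:lci}, $Z$ and $Z^\dagger$ arise from $T$ and $T'$ by the same succession of smooth fibrations and zero schemes of regular sections. Flat base change and the Koszul resolutions show that the birational map $Z^\dagger\to Z$ has derived direct image $\mathcal O_Z$. Hence $Z$ has rational singularities.

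For the second claim we have $U=D_r$ and $Y=Z$. On $Y$ one has $\dim(U\cap F_a)\ge\#\{j\mid p_j\le a\}$, so the preimage of $X_\bp^\circ$ is open. Over $X_\bp^\circ$ we are forced to take $D_j=U\cap F_{p_j}$ and, for critical $j$, $H_j=D_{j-1}+F_{N-p_j}$, which has dimension $n-1$. These choices do define a point of $Y$. Indeed, $D_j+F_{N-p_j}$ is maximal isotropic and, unlike $\Lambda_{j-1}$, is not contained in $F_{p_j-1}$, so it equals $\Lambda_j$. Thus $\psi$ is birational onto $X_\bp$.
\end{proof}

In particular $[Y_\bp\to\IG_d(E)]$ specialises to $[X_\bp]$ in the Chow ring and to $[\mathcal O_{X_\bp}]$ in $K$-theory.

\subsection{Quadric bundles}
In the orthogonal types, step (iii) for $j\le\rho$ is the inclusion of a linear space into a quadric. We only need a multiple of its class. For $1\le i\le r$ put
\[
\eta_i(t)=\prod_{\substack{j\text{ critical}\\ \gamma_j<i<j}}(t\oplus z_j),\qquad
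\theta_i(t)=\eta_i(t)\,e(E/G_i;t).
\]

\begin{lem}\label{lem:quadric}
In $A^*(\Fl_\rho)$ one has
\[
[Y_\rho\to\Fl_\rho]\cdot\prod_{i<j\le\rho}\sigma(\tau_i,\tau_j)\prod_{j\le\rho}q(\tau_j)^\eps=\prod_{j\le\rho}\theta_j(\tau_j).
\]
\end{lem}
\begin{proof}
By smooth pullback it suffices to prove this for $Z_\rho\subset I_\rho$. Let $j\le\rho$. By (F1), the class of $Z_j$ in the bundle $\PP(D_{j-1}^\perp/D_{j-1})$ over $Z'_{j-1}$ is $e(D_{j-1}^\perp/G_j;\tau_j)$. In type C this bundle is $Q_j$. Otherwise $Q_j$ is a divisor in it, of class $q(\tau_j)$, and we apply (F3). In all cases
\[
q(\tau_j)^\eps\cap[Z_j\to Q_j]=e(D_{j-1}^\perp/G_j;\tau_j)\cap1_{Q_j}.
\]
Since $E/D_{j-1}^\perp\cong D_{j-1}^\vee\otimes L$, multiplication by $\prod_{i<j}\sigma(\tau_i,\tau_j)$ turns the right hand side into $e(E/G_j;\tau_j)\cap 1_{Q_j}$. For critical $j$, step (i) contributes the factor $\prod_{\gamma_j<i<j}(\tau_i\oplus z_j)$, by (F1). The lemma follows by induction on $j$ and the projection formula.
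\end{proof}

\section{Computing $\kappa$}

\subsection{Special classes}
Let $U$ be one of the bundles $U_j$, and let $1\le p\le n$. In type C put $B(U,F_p;t)=e(E/F_p;t)/e(U;t)$. In types B and D, let $\zeta\in A^*(\PP(U))$ be the class of the smooth variety of lines contained in $U\cap F_p$. The \emph{special classes} are $b_m(U,F_p)=\pi_*(\tau^m\zeta)\in A^*(\IF)$ for $m\ge0$. They are the classes $\kappa(t^m)$ of a datum of length one. Put
\[
B(U,F_p;t)=\frac1{\omega(t)}\sum_{m\ge0}b_m(U,F_p)\,t^{-m-1}.
\]
For critical $j$ define recursively
\begin{equation}\label{eq:rec}
B(U,\Lambda_j;t)=\frac{e(E/H_j^\perp;t)}{e(U;t)}-\phi(t\oplus z_j,\,t\oplus z_j')\,B(U,\Lambda_{j-1};t).
\end{equation}
The splitting $H_j^\perp/H_j=\Lambda_{j-1}/H_j\oplus\Lambda_j/H_j$ gives
\begin{equation}\label{eq:euler}
(t\oplus z_j)\,e(E/H_j^\perp;t)=e(E/\Lambda_j;t)=e(E/F_n;t)\prod_{\rho_0<i\le j}\frac{t\oplus z_i}{t\oplus z_i'}.
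\end{equation}
Finally put $\scS_j=\theta_j(t)/e(U_j;t)$ for all $j$, put $\scB_j=\scS_j$ for $j>\rho$, and put
\[
\scB_j=\eta_j(t)\,B(U_j,G_j;t),\qquad \scA_j=\scS_j-q(t)^\eps\scB_j\qquad(j\le\rho).
\]

\begin{lem}\label{lem:regular}
For $j\le\rho$, both $e(U_j;t)\scB_j(t)$ and $\scA_j(t)$ are power series.
\end{lem}
\begin{proof}
In type C this is clear, and $\scA_j=0$. In the other types it suffices to show that $e(U;t)B(U,G;t)$ and
\[
a(G)=\frac{e(E/G;t)}{e(U;t)}-q(t)B(U,G;t)
\]
are power series for $G=F_p$ and for $G=\Lambda_j$.

A Laurent series $h$ is a power series if $\oint_t t^mh=0$ for all $m\ge0$. By definition, $\oint_t h(t)B(U,F_p;t)=\pi_*(h(\tau)\zeta)$ for every power series $h$. We have $e(U;\tau)=0$, and $q(\tau)\zeta=e(E/F_p;\tau)$ by Lemma \ref{lem:quadric} in length one. Together with \eqref{eq:quillen}, this proves both claims for $F_p$.

For $\Lambda_j$ the first claim follows from \eqref{eq:rec}. Put $u=t\oplus z_j$ and $v=t\oplus z_j'$. Then $q(t)=u\oplus v=u+v\phi(u,v)$, so \eqref{eq:rec} and \eqref{eq:euler} give $a(\Lambda_j)=-\phi(u,v)\,a(\Lambda_{j-1})$.
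\end{proof}

\begin{defn}\label{def:entries}
Put $\scP^j_v=\oint_t t^v\scB_j(t)$. For $i<j\le\rho$ and $u,v\ge0$ put
\begin{equation}\label{eq:tworow}
\scP^{ij}_{u,v}=\oint_s s^u\scB_i(s)\left(\oint_t t^v\scB_j(t)\frac{t-s}{\sigma(s,t)}+\frac{(s^*)^v\scA_j(s^*)}{P(s^*,s)}\right).
\end{equation}
\end{defn}

The expression in parentheses is a power series in $s$, by Lemma \ref{lem:regular}. The classes just defined lie in $A^*(\tIF)$. By \eqref{eq:rec} and \eqref{eq:euler} they are explicit polynomials over $\LL$ in Chern classes, special classes and the $z_j$.

We write $\int_z$ for the pushforward along $\tIF\to\IF$. The step of this tower indexed by $j$ is $\PP((\Lambda_{j-1}/F_{N-p_j})^\vee)$, with hyperplane class $z_j$. In the Grothendieck group, $\Lambda_i-\Lambda_{i-1}=\Lambda_i/H_i-\Lambda_{i-1}/H_i$. Hence \eqref{eq:quillen} gives
\begin{equation}\label{eq:intz}
\int_z h=\oint_{z_{\rho_0+1}}\!\!\cdots\oint_{z_\rho}
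\frac{h(z)}{\prod_j e\big((F_n/F_{N-p_j})^\vee;z_j\big)}\prod_{i<j}\frac{z_j\ominus z_i}{z_j\ominus z_i'}.
\end{equation}
Here $i$ and $j$ run over the critical indices, and the factor indexed by $i<j$ is expanded as a power series in $z_i$.

\subsection{Restriction to fixed sections}\label{sec:fixed}
All the classes above commute with base change in $X$, by (F2) and flatness over $X$. By Jouanolou's device and homotopy invariance we may assume that $X$ is affine. Then $E=L_1\oplus\dots\oplus L_N$, where $F_p=L_1\oplus\dots\oplus L_p$ and $L_p$ pairs only with $L_{N+1-p}\cong L_p^\vee\otimes L$. Put $L_0=L_{n+1}$ in type B, so that $L\cong L_0^2$, and put $L_0=L$ otherwise. The line bundles $L_0,\dots,L_n$ determine everything, and they are pulled back from $(\PP^m)^{n+1}$ for some $m$. So it suffices to prove an identity between our classes over these bases, in the inverse limit over $m$. Let $S=R[[y_0,\dots,y_n]]$, where $y_p=c_1(L_p)$.

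A section of $\tIF\to X$ is \emph{fixed} if all the tautological bundles restrict to sums of the $L_p$. \emph{In the limit, a class is determined by its restrictions to the fixed sections}, which lie in $S$. For $\IF$ this is the usual localisation property of equivariant cobordism: the Bott--Samelson classes form a basis, and their matrix of restrictions is triangular with nonzero diagonal \cite{KK,CZZ}. The property passes to each projective bundle in the tower $\tIF\to\IF$ by the Vandermonde determinant, because the Chern roots are distinct on every fixed section.

Choose a fixed section, and let $x_1,\dots,x_{d_j}$ be the Chern roots of $U_j^\vee$ on it. Since $U_r$ is isotropic, all $\sigma(x_a,x_b)$ are nonzero in the domain $S$. So are the $x_a\ominus x_b$ for $a\ne b$. For $j\le\rho$ and $a\le d_j$ define
\[
\mu_{j,a}=\frac{\theta_j(x_a)}{q(x_a)^\eps\prod_{b\le d_j,\,b\ne a}(x_a\ominus x_b)}.
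\]

\begin{lem}\label{lem:loc}
For every power series $f(t_1,\dots,t_\rho)$, the class $\psi_{\rho*}(f(\tau)\cap1_{Y_\rho})$ restricts to
\begin{equation}\label{eq:loc}
\sum_{a_1\le d_1,\dots,a_\rho\le d_\rho}(fK_\rho)(x_{a_1},\dots,x_{a_\rho})\,\mu_{1,a_1}\cdots\mu_{\rho,a_\rho}.
\end{equation}
\end{lem}
\begin{proof}
By the projective bundle theorem, $[Y_\rho\to\Fl_\rho]=h(\tau)$ for a polynomial $h$. By \eqref{eq:quillen} the class in question is
\[
\oint_{t_1}\!\cdots\oint_{t_\rho}\frac{f(t)h(t)\prod_{i<j}(t_j\ominus t_i)}{\prod_je(U_j;t_j)}.
\]
Evaluate this by \eqref{eq:partial}. The terms with a repeated index vanish, as they do in \eqref{eq:loc}. For distinct $a_1,\dots,a_\rho$ there is a section of $\Fl_\rho$ on which $\tau_j=x_{a_j}$. Restricting Lemma \ref{lem:quadric} to it determines $h(x_{a_1},\dots,x_{a_\rho})$ and gives \eqref{eq:loc}.
\end{proof}

\begin{lem}\label{lem:vanish}
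For $i<j\le\rho$ and every $a$ one has $\theta_i(x_a)\,\theta_j(x_a^*)=0$.
\end{lem}
\begin{proof}
Write $x_a=c_1(L_p^\vee)$, so that $x_a^*=c_1(L_{N+1-p}^\vee)$. Suppose that the product is nonzero. Then $L_p\subset G_i$ and $L_{N+1-p}\subset G_j$. Moreover, $L_p$ is not the summand $\Lambda_{k-1}/H_k$ for any critical $k$ with $\gamma_k<i<k$. We show that $L_p\subset G_j$, which contradicts the isotropy of $G_j$.

This is clear if $j\le\rho_0$. Otherwise we start from $L_p\subset\Lambda_{\max(i,\rho_0)}$. Let $k>i$ be critical, with $L_p\subset\Lambda_{k-1}$. If $i\le\gamma_k$, then $L_p\subset G_i\subset F_{N-p_k}\subset H_k$. If $i>\gamma_k$, then $L_p\subset H_k$ because $L_p$ is not the missing summand. So $L_p\subset\Lambda_k$, and we conclude by induction on $k$.
\end{proof}

\begin{lem}\label{lem:entries}
For $j\le\rho$, $i<j$ and $u,v\ge0$, the classes $\scP^j_v$ and $\scP^{ij}_{u,v}$ restrict to
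\[
\sum_b\mu_{j,b}\,x_b^v\qquad\text{and}\qquad
\sum_{a,b}\mu_{i,a}\,\mu_{j,b}\,x_a^ux_b^v\,\frac{x_b-x_a}{\sigma(x_a,x_b)}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:regular}, $g_j=e(U_j;t)\scB_j$ is a power series, and
\begin{equation}\label{eq:division}
\theta_j(t)=q(t)^\eps g_j(t)+e(U_j;t)\scA_j(t)
\end{equation}
is an identity of power series. It gives $g_j(x_b)=\theta_j(x_b)/q(x_b)^\eps$ for $b\le d_j$. By \eqref{eq:partial},
\begin{equation}\label{eq:onerow}
\oint_th(t)\scB_j(t)=\sum_b\mu_{j,b}\,h(x_b)
\end{equation}
for every power series $h$. This proves the first claim.

For the second, apply \eqref{eq:onerow} to the outer residue in \eqref{eq:tworow}. It remains to evaluate the parenthesis at those $s=x=x_a$ for which $\theta_i(x)\ne0$. For these, $\theta_j(x^*)=0$ by Lemma \ref{lem:vanish}. We have $\sigma(x,t)=t\ominus x^*$, and $x^*$ differs from all the $x_b$. So \eqref{eq:partial} gives
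\[
\oint_tt^v\scB_j(t)\frac{t-x}{\sigma(x,t)}
=\sum_b\mu_{j,b}\,x_b^v\frac{x_b-x}{\sigma(x,x_b)}+(x^*)^v(x^*-x)\frac{g_j(x^*)}{e(U_j;x^*)}.
\]
In type C the last term vanishes, since $g_j=\theta_j$, and also $\scA_j=0$. In types B and D we use $x^*-x=q(x^*)/P(x^*,x)$ and evaluate \eqref{eq:division} at $x^*$. The last term becomes $-(x^*)^v\scA_j(x^*)/P(x^*,x)$, which cancels the second summand in \eqref{eq:tworow}.
\end{proof}

\subsection{The Pfaffian formula}
Put
\[
\Phi=\Phi_\rho(t_1,\dots,t_\rho)\prod_{j=\rho+1}^r\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{i\le\gamma_j}\sigma(t_i,t_j)}.
\]
Since $\gamma_j\le\rho$, this is a power series in $t_1,\dots,t_\rho$ whose coefficients are Laurent series in the other variables. For $\ell=0$ it is the series $\sum c_\sfs t^\sfs$ of the introduction.

\begin{thm}\label{thm:main}
Let $(\bd,\bp)$ be a datum in type B, C or D, and let $f$ be a power series over $A^*(\IF)$. Write $f\Phi=\sum_{\sfs\in\ZZ^r}c_\sfs t^\sfs$. Then in $A^*(\IF)$
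\begin{equation}\label{eq:main}
\kappa(f)=\int_z\ \sum_\sfs c_\sfs\,\Pf\big(\scP^{ij}_{s_i,s_j}\,\big|\,\scP^j_{s_j}\big)_\rho\ \prod_{j>\rho}\scP^j_{s_j},
\end{equation}
and only finitely many terms are nonzero.
\end{thm}
\begin{proof}
We first show that, for $\sfs\in\ZZ_{\ge0}^\rho$,
\begin{equation}\label{eq:onepf}
\psi_{\rho*}\big(\tau^\sfs\,\Phi_\rho(\tau)^{-1}\cap1_{Y_\rho}\big)=\Pf\big(\scP^{ij}_{s_i,s_j}\,\big|\,\scP^j_{s_j}\big)_\rho .
\end{equation}
It suffices to check this on a fixed section. By Lemmas \ref{lem:unit} and \ref{lem:loc}, the left hand side restricts to \eqref{eq:loc} with $t^\sfs\Pi_\rho$ in place of $fK_\rho$. Expand $\Pi_\rho$ as a signed sum over perfect matchings. For each matching, the sum over $a_1,\dots,a_\rho$ factors into the sums of Lemma \ref{lem:entries}. This proves \eqref{eq:onepf}.

Next let $j>\rho$. By Proposition \ref{prop:lci}, $Y_j$ is the zero scheme of a regular section on the bundle $\PP(U_j/D_{j-1})$ over $Y_{j-1}$. Its class there is $e(D_{\gamma_j}^\perp/F_{p_j};\tau_j)$. On $Y_{j-1}$ we have
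\[
\frac{e(D_{\gamma_j}^\perp/F_{p_j};t)}{e(U_j/D_{j-1};t)}=\scS_j(t)\,\frac{\prod_{i<j}(t\ominus\tau_i)}{\prod_{i\le\gamma_j}\sigma(\tau_i,t)}.
\]
Apply \eqref{eq:quillen} for $j=r,\dots,\rho+1$. The pushforward of $f(\tau)\cap1_Y$ to $Y_\rho$ is then
\[
\sum_\sfs c_\sfs\prod_{j>\rho}\scP^j_{s_j}\cdot\tau_1^{s_1}\cdots\tau_\rho^{s_\rho}\,\Phi_\rho(\tau)^{-1}\cap1_{Y_\rho}.
\]
The $\tau_i$ are nilpotent, so only finitely many $(s_1,\dots,s_\rho)$ contribute. For each of them the other $s_j$ are bounded below, and $\scP^j_{s_j}=0$ for large $s_j$. Thus the sum is finite. Now apply \eqref{eq:onepf} and push forward to $\IF$.
\end{proof}

\begin{rem}\label{rem:HM}
Suppose that no index is critical and that all $\scA_j$ vanish. Expanding the Pfaffian turns \eqref{eq:main} into
\[
\kappa(1)=\oint_{t_1}\!\cdots\oint_{t_r}\ \prod_j\scB_j(t_j)\,\frac{\prod_{i<j}(t_j\ominus t_i)}{\prod_{i\le\gamma_j}\sigma(t_i,t_j)}.
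\]
In type C with $L$ trivial, this is the symplectic formula of \cite{HM}.

In the orthogonal types one may add a power series $h$ to $\scB_j$ and subtract $qh$ from $\scA_j$. This does not change the entries of the Pfaffian, because $\oint_t g(t)/\sigma(s,t)=g(s^*)$ for every power series $g$. In type B, evaluating \eqref{eq:division} at $t_0=c_1(L_{n+1}^\vee)$ shows that $\scA_j(t_0)=0$. If $L$ is trivial and $2$ is inverted, then $t_0=0$ and $q(t)/t$ is a unit. So we can take $\scB_j=\scS_j/q$ and $\scA_j=0$ for $j\le\rho$, which gives the odd orthogonal formula of \cite{HM}.
\end{rem}

\begin{exm}
Take the Chow ring, type D, $X$ a point, $n=d=2$ and $\bp=(2,4)$. Then $\IG_2(E)=\PP^1\sqcup\PP^1$, $\Phi=1$, and $\int_z$ takes the coefficient of $z_2$. Let $h$ be the class of a point. On the component containing $F_2$ we have $B(U,F_2;t)=ht^{-2}$, and the parenthesis in \eqref{eq:tworow} is $1-1=0$. On the other component $B(U,F_2;t)=t^{-1}+ht^{-2}$, the parenthesis is $0+1$, and $\scP^{12}_{0,0}=h+z_2$. So $\kappa(1)$ is the class of the second component, which is indeed $X_\bp$.
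\end{exm}

\subsection{Flag bundles}
Let $\Fl(U)\to\IG_d(E)$ be the bundle of complete flags $W_\bullet$ in $U$, and put $w_j=c_1((W_j/W_{j-1})^\vee)$. For $d=n$ it is the complete isotropic flag bundle. Its Schubert cells are indexed by pairs $(\bp,v)$, where $\bp$ is an index set of length $d$ and $v\in S_d$. The cell consists of the flags such that $U\in X_\bp^\circ$ and $W_\bullet$ is in position $v$ relative to the flag $(U\cap F_{p_j})_j$. Let $X_{\bp,v}$ be its closure.

Choose a reduced word $\bi=(i_1,\dots,i_m)$ for $v$. Let $Y_{\bp,\bi}\to Y_\bp$ be the Bott--Samelson bundle of chains of flags $D_\bullet=W^0_\bullet,\dots,W^m_\bullet=W_\bullet$ in $U$, where $W^{a-1}_\bullet$ and $W^a_\bullet$ may differ only in dimension $i_a$. With the operators of Bressler--Evens \cite{BE} and Hornbostel--Kiritchenko \cite{HK}, put
\[
\mathfrak S_\bi(w;t)=\partial_{i_m}\cdots\partial_{i_1}\prod_{i<j}(t_i\ominus w_j),\qquad
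\partial_ih=\frac{h}{w_i\ominus w_{i+1}}+\frac{h|_{w_i\leftrightarrow w_{i+1}}}{w_{i+1}\ominus w_i}.
\]
This is a power series over $\LL$.

\begin{thm}\label{thm:flag}
The map $Y_{\bp,\bi}\to X_{\bp,v}$ is a resolution. The class $[Y_{\bp,\bi}\to\Fl(U)]$ equals the right hand side of \eqref{eq:main}, where $\sum_\sfs c_\sfs t^\sfs=\mathfrak S_\bi(w;t)\,\Phi$.
\end{thm}
\begin{proof}
The scheme $Y_{\bp,\bi}$ is a tower of $\PP^1$-bundles over $Y_\bp$, and over $X^\circ_\bp$ the map is a family of Bott--Samelson resolutions. So the first claim follows from Proposition \ref{prop:res}.

In $Y_\bp\times_{\IG_d(E)}\Fl(U)$, the locus $W_\bullet=D_\bullet$ is cut out by the successive vanishing of the maps $D_i/D_{i-1}\to U/W_i$. Its class is therefore $\prod_{i<j}(\tau_i\ominus w_j)$. Each step of the chain pushes forward and pulls back along the $\PP^1$-bundle which forgets $W_{i_a}$. By \eqref{eq:quillen} this acts as $\partial_{i_a}$. Hence $Y_{\bp,\bi}$ has class $\mathfrak S_\bi(w;\tau)$ in the fibre product. We conclude by (F2), the projection formula and Theorem \ref{thm:main}.
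\end{proof}

\section{Single Pfaffians}

Let $\exp_A\in(R\otimes\mathbb Q)[[x]]$ be the exponential of the formal group law. We call the law \emph{twisted elliptic} if, for some $a,b,c\in R\otimes\mathbb Q$,
\[
\exp_A(x)=e^{cx}g(x),\qquad\text{where }g=x+\cdots\text{ is odd and }g'^2=1+ag^2+bg^4 .
\]
This covers the Chow ring, connective $K$-theory ($a=\beta^2/4$, $b=0$, $c=-\beta/2$) and Ochanine's law ($c=0$). It does not cover $\Omega^*$, whose exponential has algebraically independent coefficients.

Put $\nu(t)=-(0\ominus t)/t\in R[[t]]$. For a vexillary sequence, let $\kappa^j$ and $\kappa^{ij}$ denote the classes $\kappa$ of the subdata $(d_j;p_j)$ and $(d_i,d_j;p_i,p_j)$, pulled back to $\IF$.

\begin{thm}\label{thm:single}
For $A^*=\Omega^*\otimes_\LL R$, with $R$ a domain of characteristic $0$, the following are equivalent.
\begin{itemize}
\item[(a)] The formal group law is twisted elliptic.
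\item[(b)] In all three types, every datum with $\bp$ vexillary satisfies
\[
\kappa(1)=\nu(\ell)^{\lfloor(r-1)^2/4\rfloor}\,
\Pf\Big(\kappa^{ij}\big(\nu(t_1)^{r-i-1}\nu(t_2)^{r-j}\big)\,\Big|\,\kappa^j\big(\nu(t_1)^{r-j}\big)\Big)_r .
\]
\item[(c)] In at least one type, for every $n$ there are classes $m_j(p)$ and $m_{ij}(p,p')$ in $A^*(\IG_n(E))$, defined for all $(X,E,F_\bullet)$ and compatible with base change, such that $\kappa(1)=\Pf\big(m_{ij}(p_i,p_j)\mid m_j(p_j)\big)_3$ for $\bd=(n,n,n)$ and all $p_1<p_2<p_3\le n$.
\end{itemize}
\end{thm}

For Ochanine's law $\nu=1$, so each class is the Pfaffian of its two-row classes. The implication (a)$\Rightarrow$(b) uses Schur's identity in Jacobi's parametrisation; see \cite{Ok} for more general elliptic Pfaffians.

\begin{proof}
(a)$\Rightarrow$(b). Euler's addition formula
\[
g(x+y)=\frac{g(x)g'(y)+g'(x)g(y)}{1-b\,g(x)^2g(y)^2}
\quad\text{gives}\quad
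\frac{g(y-x)}{g(y+x)}=\frac{(g/g')(y)-(g/g')(x)}{(g/g')(y)+(g/g')(x)}.
\]
Write $t_i=\exp_A(u_i)$ and $\ell=\exp_A(l)$, so that $\nu(t_i)=e^{-2cu_i}$. Put $k_{ij}=g(u_j-u_i)/g(u_i+u_j+l)$. After shifting the $u_i$ by $l/2$, Schur's identity gives $\prod_{i<j}k_{ij}=\Pf(k_{ij}\mid1)_r$. Since $K_2(t_i,t_j)=e^{-cl}\nu(t_i)k_{ij}$ and $\binom r2-\lfloor r/2\rfloor=2\lfloor(r-1)^2/4\rfloor$, we obtain
\[
K_r=\nu(\ell)^{\lfloor(r-1)^2/4\rfloor}\Pf\big(\nu(t_i)^{r-i-1}\nu(t_j)^{r-j}K_2(t_i,t_j)\,\big|\,\nu(t_j)^{r-j}\big)_r .
\]
Lemma \ref{lem:loc} now gives (b) on every fixed section, and hence in general.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). We use the setting of Section \ref{sec:fixed}, with $n=56$ and $L_0$ trivial. Take the fixed section with $U\cap F_n=F_{14}$, and let $x_a=c_1(L_a^\vee)$ for $a\le14$. Let $p_j$ range over the $14$ integers in $(14j,14j+14]$. Then $\mu_{j,a}=0$ for $a>14$. For $a\le14$, $\mu_{j,a}$ is $\prod_{p_j<p\le n}(x_a\oplus y_p)$ times a nonzero factor independent of $p_j$. The square matrix of these products, indexed by $(p_j,a)$, has nonzero determinant, since it becomes $(x_a^{n-p_j})$ when $y_p=0$ for $p>14$. Inverting these three matrices in \eqref{eq:loc} and using (c), we find
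\begin{equation}\label{eq:slice}
K_3(x_a,x_b,x_c)=\alpha_a\alpha'_{bc}+\beta_b\beta'_{ac}+\delta_c\delta'_{ab}\qquad(a,b,c\le14)
\end{equation}
for some elements of the fraction field of $S$.

Extend scalars to the fraction field of $R$ and pass to logarithmic coordinates. Then $K_3$ becomes
\[
K(u,v,w)=k(u,v)k(u,w)k(v,w),\qquad k(u,v)=\frac{\exp_A(v-u)}{\exp_A(v+u)}.
\]
The logarithms of $x_1,\dots,x_{14}$ are independent variables. Call them $u_i,v_i,w_i$ ($i=1,2$) and $\xi_a,\xi'_a$ ($a=1,\dots,4$). Consider the valuation given by the order of vanishing along the ideal $(\xi_1+\xi_1',\dots,\xi_4+\xi'_4)$.

\emph{Step 1.} Choose a vector $(\lambda_1,\lambda_2)$ which annihilates the two entries of $\beta$ belonging to $v_1,v_2$. Scale it so that it lies in the valuation ring and has nonzero reduction. By \eqref{eq:slice}, the $4\times4$ matrix $\big(\sum_i\lambda_iK(\xi_a,v_i,\xi'_b)\big)_{a,b}$ has rank at most $2$. Divide row $a$ by $k(\xi_a,\xi_a')$, which has valuation $-1$, and reduce modulo the maximal ideal. The result is diagonal, with entries
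\[
-\sum_i\lambda_i\,\chi(\xi_a+v_i),\qquad\text{where }\chi(x)=-\frac{\exp_A(-x)}{\exp_A(x)}.
\]
At least two of these entries vanish. Hence $\chi(\xi_a+v_1)\chi(\xi_b+v_2)=\chi(\xi_a+v_2)\chi(\xi_b+v_1)$ for some $a\ne b$. Setting $\xi_b=v_2=0$ shows that $\chi(x)=e^{-2cx}$ for some $c$. So $g(x)=e^{-cx}\exp_A(x)$ is odd. Replacing $\exp_A$ with $g$ multiplies $K$ by functions of one variable, which preserves the form of \eqref{eq:slice}. We make this replacement.

\emph{Step 2.} Repeat the argument in each of the three positions, using $K(u_i,\xi_a,\xi_b')$, $K(\xi_a,v_i,\xi'_b)$ and $K(\xi_a,\xi'_b,w_i)$. As $g$ is odd, the diagonal entries are now $\pm(\lambda_1+\lambda_2)$. So each of the three annihilating vectors reduces to a nonzero multiple of $(1,-1)$. Contracting \eqref{eq:slice} with all three and reducing gives
\[
\sum_{i,j,m=1}^2(-1)^{i+j+m}K(u_i,v_j,w_m)=0,\qquad\text{hence}\qquad\partial_u\partial_v\partial_wK=0 .
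\]

\emph{Step 3.} Put $h=g'/g=x^{-1}+h_1x+h_3x^3+\cdots$. At $u=0$ we have $\partial_uK=-2(h(v)+h(w))k(v,w)$. By Step 2, the coefficient of $v^2$ in this expression does not depend on $w$. We have
\[
\log k(v,w)=-2vh(w)-\tfrac13v^3h''(w)+O(v^5),
\]
so this coefficient is $\frac23(h''-2h^3+6h_1h)(w)$. Being constant and odd, it vanishes. For $m>3$, the equation $h''=2h^3-6h_1h$ expresses $(m-3)(m+2)h_m$ in terms of earlier coefficients. Hence $g$ is determined by its coefficients of $x^3$ and $x^5$.

On the other hand, the odd solution of $g'^2=1+ag^2+bg^4$ begins
\[
x+\frac a6x^3+\Big(\frac{a^2}{120}+\frac b{10}\Big)x^5+\cdots.
\]
Its logarithmic derivative has $h_1=a/3$ and satisfies $h''=2h^3-2ah$, which is the same equation. Choosing $a$ and $b$ to match the two coefficients of $g$ proves (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} {\sc Anderson, D.} $K$-theoretic Chern class formulas for vexillary degeneracy loci. {\em Adv. Math. 350} (2019), 440--485.

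\bibitem{AF} {\sc Anderson, D., and Fulton, W.} Chern class formulas for classical-type degeneracy loci. {\em Compos. Math. 154} (2018), 1746--1774; revised version, arXiv:1504.03615.

\bibitem{BE} {\sc Bressler, P., and Evens, S.} Schubert calculus in complex cobordism. {\em Trans. Amer. Math. Soc. 331} (1992), 799--813.

\bibitem{BK} {\sc Brion, M., and Kumar, S.} {\em Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, Boston, 2005.

\bibitem{BKT1} {\sc Buch, A.~S., Kresch, A., and Tamvakis, H.} A Giambelli formula for isotropic Grassmannians. {\em Selecta Math. (N.S.) 23} (2017), 869--914.

\bibitem{BKT2} {\sc Buch, A.~S., Kresch, A., and Tamvakis, H.} A Giambelli formula for even orthogonal Grassmannians. {\em J. Reine Angew. Math. 708} (2015), 17--48.

\bibitem{CZZ} {\sc Calm\`es, B., Zainoulline, K., and Zhong, C.} Equivariant oriented cohomology of flag varieties. {\em Doc. Math.}, Extra Volume (2015), 113--144.

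\bibitem{Da} {\sc Darondeau, L.} Isotropic Kempf--Laksov flag bundles. arXiv:2111.15245.

\bibitem{HK} {\sc Hornbostel, J., and Kiritchenko, V.} Schubert calculus for algebraic cobordism. {\em J. Reine Angew. Math. 656} (2011), 59--85.

\bibitem{HIMN} {\sc Hudson, T., Ikeda, T., Matsumura, T., and Naruse, H.} Degeneracy loci classes in $K$-theory: determinantal and Pfaffian formula. {\em Adv. Math. 320} (2017), 115--156.

\bibitem{HM} {\sc Hudson, T., and Matsumura, T.} Symplectic and odd orthogonal Pfaffian formulas for algebraic cobordism. arXiv:1710.07093.

\bibitem{IM} {\sc Ikeda, T., and Matsumura, T.} Pfaffian sum formula for the symplectic Grassmannian. {\em Math. Z. 280} (2015), 269--306.

\bibitem{Ka} {\sc Kazarian, M.} On Lagrange and symmetric degeneracy loci. Isaac Newton Institute preprint (2000).

\bibitem{KK} {\sc Kiritchenko, V., and Krishna, A.} Equivariant cobordism of flag varieties and of symmetric varieties. {\em Transform. Groups 18} (2013), 391--413.

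\bibitem{LM} {\sc Levine, M., and Morel, F.} {\em Algebraic cobordism}. Springer, Berlin, 2007.

\bibitem{NN1} {\sc Nakagawa, M., and Naruse, H.} The universal factorial Hall--Littlewood $P$- and $Q$-functions. arXiv:1705.04791.

\bibitem{NN2} {\sc Nakagawa, M., and Naruse, H.} Darondeau--Pragacz formulas in complex cobordism. arXiv:1910.03649.

\bibitem{Oc} {\sc Ochanine, S.} Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques. {\em Topology 26} (1987), 143--151.

\bibitem{Ok} {\sc Okada, S.} An elliptic generalization of Schur's Pfaffian identity. arXiv:math/0412038.

\bibitem{PWZ} {\sc Petrov, V., Wohlschlager, A., and Zolotarev, E.} Counter-examples to a conjecture of Karpenko via truncated Brown--Peterson cohomology. arXiv:2602.07965.

\bibitem{Pr} {\sc Pragacz, P.} Algebro-geometric applications of Schur $S$- and $Q$-polynomials. In {\em Topics in invariant theory}, Lecture Notes in Math. 1478. Springer, Berlin, 1991, pp.~130--191.

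\bibitem{Qu} {\sc Quillen, D.} On the formal group laws of unoriented and complex cobordism theory. {\em Bull. Amer. Math. Soc. 75} (1969), 1293--1298.

\bibitem{Ta} {\sc Tamvakis, H.} Double eta polynomials and equivariant Giambelli formulas. {\em J. Lond. Math. Soc. 94} (2016), 209--229.

\end{thebibliography}
\end{document}
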